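\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbf{q}}
\newcommand{\kq}{\kappa_n(\qq)}
\newcommand{\Lie}{\mathcal{L}_n(\qq)}
\newcommand{\majq}{\mathrm{maj}_{\qq}}

\begin{document}

\title[The multi-parameter Klyachko idempotent]
{A dimension count and the multi-parameter Klyachko idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and Reutenauer replaced the root of unity in Klyachko's idempotent by
$n$ variables whose product is $1$, and proved that the result is a Lie
idempotent in a twisted symmetric group algebra.

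We give a short proof of their theorem that uses only the definitions and
elementary linear algebra. One product formula shows that right multiplication
by their element fixes all Lie elements and has rank at most $(n-1)!$. This
forces it to be a projection onto the Lie elements.
\end{abstract}

\maketitle

\section{Introduction}

A Lie idempotent projects the symmetric group algebra onto the multilinear part
of the free Lie algebra. A celebrated example, due to Klyachko \cite{Kly74}, is
\[
\kappa_n=\frac1n\sum_{\sigma\in S_n}\zeta^{\mathrm{maj}(\sigma)}\sigma .
\]
Here $\zeta$ is a primitive $n$th root of unity, and $\mathrm{maj}(\sigma)$ is
the sum of the members of the descent set
$D(\sigma)=\{i<n : \sigma(i)>\sigma(i+1)\}$. McNamara and Reutenauer
\cite{McRe05} discovered a version of $\kappa_n$ with $n$ parameters. Our aim
is to give a short and self-contained proof that it, too, is a Lie idempotent.

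We first recall the setting. Fix $n\geq1$ and a field $K$. (In \cite{McRe05}
the characteristic is $0$, but we will not need this.) Let $F=K(\qq)$ be the
field of rational functions in variables $q_1,\ldots,q_n$ subject to the single
relation
\[
q_1q_2\cdots q_n=1 .
\]
Each $\sigma\in S_n$ acts on $F$ by the automorphism $g\mapsto\sigma[g]$ that
sends $q_i$ to $q_{\sigma(i)}$. The \emph{twisted product} on the $F$-vector
space $FS_n$ is additive in each factor and is given by
\[
f\sigma\ltimes g\tau=(f\,\sigma[g])\,\sigma\tau
\qquad (f,g\in F,\ \ \sigma,\tau\in S_n),
\]
where permutations are composed from right to left.

We identify $\sigma$ with the word $\sigma(1)\cdots\sigma(n)$, so that $FS_n$
is a subspace of the free associative algebra on the letters $1,\ldots,n$. In
that algebra, whose product is concatenation, set $[P,Q]=PQ-QP$. By a
\emph{bracketing} we mean an iterated bracket in which each of the $n$ letters
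appears exactly once, such as
\[
[[1,2],3]=123-213-312+321
\]
for $n=3$. The \emph{Lie elements} are the $F$-linear combinations of
bracketings, and they form a subspace $\Lie$ of $FS_n$. Since iterated brackets
are homogeneous in each letter, $\Lie$ is the intersection of $FS_n$ with the
Lie algebra generated by the letters.

\begin{definition}
An element $\pi$ of $FS_n$ is a \emph{Lie idempotent} if $\pi\ltimes\pi=\pi$
and $FS_n\ltimes\pi=\Lie$.
\end{definition}

\begin{definition}[\cite{McRe05}]
The \emph{multi-parameter Klyachko element} is
\[
\kq=\sum_{\sigma\in S_n}\majq(\sigma)\,\sigma,
\qquad\text{where}\quad
\majq(\sigma)=
\frac{\prod_{i\in D(\sigma)}q_{\sigma(1)}\cdots q_{\sigma(i)}}
{\prod_{i=1}^{n-1}(1-q_{\sigma(1)}\cdots q_{\sigma(i)})}.
\]
\end{definition}

\begin{example}
For $n=2$, the relation $q_1q_2=1$ gives
\[
\kappa_2(\qq)=\frac{1}{1-q_1}\,12+\frac{q_2}{1-q_2}\,21=\frac{1}{1-q_1}\,[1,2].
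\]
For any $n$, setting every $q_i$ equal to $\zeta$ turns $\kq$ into $\kappa_n$,
because $\prod_{i=1}^{n-1}(1-\zeta^i)=n$.
\end{example}

The statements to be proved are the following main results of \cite{McRe05}.

\begin{theorem}\label{thm:lie}
$\kq\in\Lie$.
\end{theorem}

\begin{theorem}\label{thm:idem}
$\kq\ltimes\kq=\kq$.
\end{theorem}

\begin{theorem}\label{thm:gens}
$FS_n\ltimes\kq=\Lie$.
\end{theorem}

\begin{corollary}
The multi-parameter Klyachko element is a Lie idempotent.
\end{corollary}

In \cite{McRe05}, each theorem has its own proof. The first combines the
characterization of Lie elements by shuffles with Stanley's theory of
$P$-partitions. The second rests on two product identities involving an
auxiliary element, which in turn depend on a rational function identity of
Patras and Reutenauer \cite{PaRe02}. The third uses all of this together with
the known dimension of $\Lie$. Later, Novelli and Thibon \cite[\S10]{NoTh10}
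revisited $\kq$ within the Hopf algebra of colored free quasi-symmetric
functions, extending the approach to $\kappa_n$ through primitive elements in
\cite{GKLLRT95}. Dzhumadil'daev \cite{Dzh11} expanded $\kq$ in a basis of Lie
elements, which also gives Theorem~\ref{thm:lie}.

We will obtain the three theorems together, with no criterion for recognizing
Lie elements, no generating function and no computation of a square. We study
the map
\[
T\colon FS_n\to FS_n,\qquad T(x)=x\ltimes\kq,
\]
which is $F$-linear because the twist affects only the coefficients of the
right-hand factor. It suffices to see that $T$ fixes every Lie element and that
its rank is at most $(n-1)!$.

\begin{remark}
The plan of fixing the Lie elements, using the long cycle and comparing
dimensions comes from the classical theory of $\kappa_n$; see \cite{Kly74} and
\cite[\S8.4]{Reu93}. There the coefficient of a permutation depends only on its
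descent set, and this is no longer true for $\kq$. The point of the present
proof is that the plan still works if one examines the coefficient of one fixed
word in $T(\sigma)$ as $\sigma$ varies, for then the denominator is constant.

Two ingredients are familiar in other forms. The cancellation in
Lemma~\ref{lem:fix} is the easy direction of the criteria of Friedrichs and Ree
\cite[\S\S1.3--1.4]{Reu93}. Lemma~\ref{lem:rot} is equivalent to
\cite[Lemma~3.1(iii)]{McRe05}, part of an extension of
\cite[Lemma~11]{PaRe02}. Both are proved in full below.
\end{remark}

Section~2 shows that $T$ fixes $\Lie$, Section~3 bounds the rank of $T$, and
Section~4 deduces the three theorems. The infinite product of
\cite[\S5]{McRe05} is a separate result, which we neither use nor revisit.
Throughout, $\langle x,\tau\rangle$ denotes the coefficient of the word $\tau$
in $x\in FS_n$.

\section{$\kq$ fixes every Lie element}

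We begin by computing the matrix of $T$. Fix $\tau\in S_n$ and put
\[
p_i=q_{\tau(1)}\cdots q_{\tau(i)}\quad(0\leq i\leq n),
\qquad\text{so that}\quad p_0=p_n=1 .
\]
For $1\leq i\leq n-1$ and $\sigma\in S_n$, put
\[
z_i=\frac{p_i}{1-p_i},
\qquad
a_i(\sigma)=
\begin{cases}
1&\text{if $\tau(i)$ is to the left of $\tau(i+1)$ in the word $\sigma$,}\\
0&\text{otherwise.}
\end{cases}
\]
By the definition of the twisted product,
$\langle T(\sigma),\tau\rangle=\sigma[\majq(\rho)]$, where
$\rho=\sigma^{-1}\tau$. Now $\sigma[q_{\rho(1)}\cdots q_{\rho(i)}]=p_i$. Also,
$\rho(i)$ is the position of the letter $\tau(i)$ in $\sigma$, so $i\in D(\rho)$
exactly when $a_i(\sigma)=0$. Hence
\begin{equation}\label{equ:entry}
\langle T(\sigma),\tau\rangle
=\prod_{i=1}^{n-1}\frac{p_i^{\,1-a_i(\sigma)}}{1-p_i}
=\prod_{i=1}^{n-1}\bigl(a_i(\sigma)+z_i\bigr),
\end{equation}
the second equality holding because $1/(1-p_i)=1+z_i$. Note that $p_i$ and
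$z_i$ do not depend on $\sigma$. We use the second product now, and the first
in the next section.

\begin{lemma}\label{lem:fix}
$T(\ell)=\ell$ for every $\ell\in\Lie$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is a bracketing. Fix $\tau$ as above. For
$I\subseteq\{1,\ldots,n-1\}$, let $a_I$ be the linear form on $FS_n$ whose
value at a word $\sigma$ is $\prod_{i\in I}a_i(\sigma)$. Multiplying out the
second product in \eqref{equ:entry} gives
\[
\langle T(\ell),\tau\rangle=\sum_{I}a_I(\ell)\prod_{i\notin I}z_i .
\]
The only word on which all the $a_i$ equal $1$ is $\tau$, so the term with
$I=\{1,\ldots,n-1\}$ is $\langle\ell,\tau\rangle$. It remains to show that
$a_I(\ell)=0$ when $I$ omits some $j\in\{1,\ldots,n-1\}$.

Color the letters $\tau(1),\ldots,\tau(j)$ red and the others blue. For
$i\in I$, the letters $\tau(i)$ and $\tau(i+1)$ have the same color, so
$a_I(\sigma)$ depends only on the red subword and the blue subword of $\sigma$.
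Choose an innermost bracket $[P,Q]$ of $\ell$ among those that contain both
colors; the outermost bracket contains both, so there is one. Then one of $P$
and $Q$ is entirely red and the other entirely blue. Expanding all the other
brackets first, we write $\ell$ as a signed sum of terms
\[
x[u,v]y=xuvy-xvuy,
\]
where $x$ and $y$ are possibly empty words, $u$ is a word of $P$, and $v$ is a
word of $Q$. The words $xuvy$ and $xvuy$ have the same red subword and the same
blue subword. Thus $a_I$ vanishes on each term, and $a_I(\ell)=0$.
\end{proof}

\begin{example}
For $\tau=123$ and $\ell=123-213-312+321$, formula \eqref{equ:entry} gives
\[
\langle T(\ell),\tau\rangle
=(1+z_1)(1+z_2)-z_1(1+z_2)-(1+z_1)z_2+z_1z_2=1=\langle\ell,\tau\rangle .
\]
\end{example}

\section{$\kq$ turns rotations into scalars}

The purpose of this section is to bound the rank of $T$. This is the only step
that needs the relation $q_1\cdots q_n=1$.

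\begin{lemma}\label{lem:rot}
If $bw\in S_n$ is a word with first letter $b$, then $T(wb)=q_b\,T(bw)$.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $k$ be such that $b=\tau(k)$. Moving $b$ from the front of
the word to the back changes $a_{k-1}$ from $0$ to $1$ (if $k>1$), changes
$a_k$ from $1$ to $0$ (if $k<n$), and changes no other $a_i$. So the numerator
of the first product in \eqref{equ:entry} loses the factor $p_{k-1}$ and gains
the factor $p_k$. This is also true when $k=1$ or $k=n$, since $p_0=p_n=1$. The
coefficient of $\tau$ is therefore multiplied by $p_k/p_{k-1}=q_b$.
\end{proof}

Every word in $S_n$ is a rotation of one that begins with $1$. By
Lemma~\ref{lem:rot}, the image of $T$ is spanned by the elements $T(\sigma)$
with $\sigma(1)=1$, and so
\begin{equation}\label{equ:rank}
\dim_F(\operatorname{im}T)\leq(n-1)!\,.
\end{equation}

\section{$\kq$ is a Lie idempotent}

All that is left is to exhibit $(n-1)!$ independent Lie elements.

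\begin{proof}[Proof of Theorems \ref{thm:lie}, \ref{thm:idem} and \ref{thm:gens}]
For $\sigma\in S_n$ with $\sigma(1)=1$, take the usual left-normed bracketing
\[
\ell_\sigma=[\cdots[[1,\sigma(2)],\sigma(3)],\ldots,\sigma(n)] .
\]
In its expansion, each successive letter is placed at the left or right end of
the word built so far, and the result begins with $1$ only if every letter goes
to the right. Thus $\sigma$ has coefficient $1$ in $\ell_\sigma$ and is the
only word there that begins with $1$. The $(n-1)!$ elements $\ell_\sigma$ are
therefore linearly independent.

Lemma~\ref{lem:fix} gives $\Lie\subseteq\operatorname{im}T$, so by
\eqref{equ:rank},
\[
(n-1)!\leq\dim_F\Lie\leq\dim_F(\operatorname{im}T)\leq(n-1)!\,.
\]
Hence $\operatorname{im}T=\Lie$, which is Theorem~\ref{thm:gens}. In
particular, $\kq=T(12\cdots n)$ lies in $\Lie$, which is Theorem~\ref{thm:lie}.
Lemma~\ref{lem:fix} now applies to $\kq$ itself and gives
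$\kq\ltimes\kq=T(\kq)=\kq$, which is Theorem~\ref{thm:idem}.
\end{proof}

We end with two by-products of the argument.

\begin{remark}
The dimension count shows that the $\ell_\sigma$ form a basis of $\Lie$.
Comparing the coefficients of the words that begin with $1$, we obtain the
explicit Lie expansion (compare \cite{Dzh11})
\[
\kq=\sum_{\sigma(1)=1}\majq(\sigma)\,\ell_\sigma .
\]
\end{remark}

\begin{remark}
The action of $S_n$ on $F$ served only to derive \eqref{equ:entry}. Let
$q_1,\ldots,q_n$ instead be elements of an arbitrary field, with product $1$
and with no non-empty proper subproduct equal to $1$. Then \eqref{equ:entry}
can be taken as the definition of a linear map $T$, and the same proof shows
that $T$ is a projection onto the Lie elements. When every $q_i$ equals
$\zeta$, this map is ordinary right multiplication by $\kappa_n$, and we
recover Klyachko's theorem.
\end{remark}

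\end{document}
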